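\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathbb M}
\newcommand{\U}{\mathbb U}
\newcommand{\Uc}{\mathbb U^{\mathfrak c}}
\newcommand{\Sc}{\mathbb S^{\mathfrak c}_{n,d}}
\newcommand{\Kc}{\mathbb K^{\mathfrak c}_n}
\newcommand{\dK}{\dot{\mathbb K}^{\mathfrak c}_n}
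\newcommand{\row}{\mathrm{row}_{\mathfrak c}}
\newcommand{\col}{\mathrm{col}_{\mathfrak c}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Lo}{\mathrm{Lo}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\bg}{\boldsymbol\gamma}

\title[Affine quantum Schur algebras and quantum affine $\mathfrak{gl}_n$]{A general multiplication formula for affine quantum Schur algebras and a coideal subalgebra of quantum affine $\mathfrak{gl}_n$ with three parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a subtraction-free formula for the product of any two standard basis elements of the affine quantum Schur algebra of type C with three parameters. Earlier formulas require one factor to be tridiagonal, even for equal parameters. We deduce that the structure constants are polynomials in independent variables attached to the diagonal entries. We then identify the whole stabilization algebra with the modified form of an explicit coideal subalgebra of quantum affine $\mathfrak{gl}_n$, which confirms an expectation of Luo and Yu. This subalgebra is the tensor product of a quasi-split affine $\imath$quantum group with a polynomial ring on central primitive elements. It maps onto the Schur algebra of every degree $d$, whereas the $\imath$quantum group alone does so exactly when $d<n$.
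\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Beilinson, Lusztig and MacPherson (abbr.\ BLM) \cite{BLM90} recovered quantum $\mathfrak{gl}_n$ from the quantum Schur algebras by computing products with Chevalley generators and letting the diagonal entries grow. In affine type A these generators no longer suffice \cite{Lu99}. Du and Fu \cite{DF15} used bidiagonal matrices instead and obtained quantum affine $\mathfrak{gl}_n$. This algebra is a central extension of its Drinfeld--Jimbo subalgebra by a polynomial ring in infinitely many variables \cite{Sc00,Hu05,DDF12}.

In types B and C the same procedure leads to coideal subalgebras; see \cite{BKLW18,LL21} for finite type. For affine type C with equal parameters, products with tridiagonal matrices were computed in \cite{FL19,FLLLW23}, and the stabilization algebra was shown to be a coideal in \cite{FLLLW20,FLLLW23} by means of a geometric comultiplication. For three parameters, a Schur duality was proved in \cite{FLLLWW20} in the range $n\geqslant2d+2$. Luo and Yu \cite{LY} extended the tridiagonal formula to the three-parameter Schur algebra $\Sc$, constructed its stabilization algebra $\dK$, and identified the subalgebra generated by the Chevalley generators. More recently, Luo, Xu and Yang \cite{LXY} realized the variants of types $\imath\imath$ and $\imath\jmath$ in equivariant K-theory.

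Two problems remain. The multiplication formulas above all restrict the shape of one factor. Also, the expectation in \cite[\S1.2.3]{LY}, that the whole of $\dK$ comes from a coideal subalgebra of quantum affine $\mathfrak{gl}_n$, is to our knowledge still open. We solve the first problem for all even $n\geqslant2$ and the second for all even $n\geqslant4$.

\subsection{Main results}
Put $n=2r+2$, $t=q^{-2}$, $u_0=q_0^{-1}q_1^{-1}$ and $u_1=q_0q_1^{-1}$.

\subsubsection{Multiplication formula}
The algebra $\Sc$ has a basis $\{e_A\mid A\in\Xi_{n,d}\}$ indexed by periodic matrices. We read the entries of a matrix $B$ as thick strands, which cross each other and are reflected at two ends. The number $L$ of these moves depends only on the positions of the nonzero off-diagonal entries of $B$.

\begin{thmA}[Theorem~\ref{thm:mult}]
For all $A,B\in\Xi_{n,d}$ with $\col(B)=\row(A)$,
\[
e_Be_A=\sum_{(\bg(0),\dots,\bg(L))}w_1\cdots w_L\,\mathcal M(\bg(L))\,e_{C(\bg(L))},
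\]
summed over the states of $(B,A)$. The factors are given by the closed formulas \eqref{eq:R}, \eqref{eq:B} and \eqref{eq:M}, and they lie in $\N[t-1,u_0-1,u_1-1]$.
\end{thmA}

The products treated in \cite[Theorem A]{LY} involve at most $r+1$ disjoint crossings and no reflection. Theorem~A applies without change to the subalgebras of types $\imath\jmath$, $\jmath\imath$, $\imath\imath$, and to every specialization of the parameters.

Writing a basis element as a split, a braid and a merge is familiar in type A \cite{Br25}; see \cite{Wa26} for webs of type B. The crossing weight is an entry of the constant $R$-matrix on symmetric tensors, for which explicit formulas are known \cite{KMMO16,BM16}. We give a short count that also covers the more general quantity needed here. The main new local ingredient is the reflection weight \eqref{eq:B}. Its proof borrows colour merging from the theory of vertex models \cite{BW18}. The link between type B Hecke algebras and vertex models with a boundary is used in \cite{He22}, and reflection matrices on symmetric tensors for a different coideal are computed in \cite{KOY19}.

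\subsubsection{Stabilization}
In \cite{LY} all diagonal entries are shifted by one large integer. Theorem~A allows them to vary independently, with no lower bound. For a matrix $A$ with zero diagonal, let $\langle A\rangle$ be the formal sum of all basis elements with off-diagonal part $A$. Let $y_k$ act by $t^{\nu_k}$ in weight $\nu$.

\begin{thmB}[Theorem~\ref{thm:stab} and Corollary~\ref{cor:K}]
There are finite expansions
\[
\langle B\rangle\langle A\rangle=\sum_C\langle C\rangle P^C_{B,A}(y_0,\dots,y_{r+1})
\]
in which the $P^C_{B,A}$ are polynomials with $\deg C+\deg P^C_{B,A}\leqslant\deg A+\deg B$. They define a unital algebra $\Kc$ whose modified form is $\dK$, over the field of fractions.
\end{thmB}

\subsubsection{Quantum symmetric pairs}
Let $\U$ be quantum affine $\mathfrak{gl}_n$, with its central primitive generators $z_s^\pm$. Let $\Uc_\circ\subset\U$ be the three-parameter $\imath$quantum group with its full Cartan part, and put $Z_s=z_s^++z_s^-$.

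\begin{thmC}[Theorem~\ref{thm:iso}]
For $r\geqslant1$, the algebra $\Kc$ is isomorphic to the right coideal subalgebra $\Uc=\Uc_\circ\otimes\F[Z_1,Z_2,\dots]$ of $\U$.
\end{thmC}

The factor $\Uc_\circ$ corresponds to \cite[Theorem D]{LY}, which we do not use. The proof needs no comultiplication on Schur algebras, because the degree bound of Theorem~B reduces surjectivity to a dimension count.

\subsubsection{Schur duality}
\begin{thmD}[Theorem~\ref{thm:duality}]
For $r\geqslant1$ and every $d\geqslant2$, the algebra $\F\otimes\Sc$ is generated by the images of $\Uc_\circ$ and of $Z_1,\dots,Z_{\lfloor d/n\rfloor}$. None of these $Z_s$ can be omitted. In particular, $\Uc_\circ$ maps onto $\F\otimes\Sc$ if and only if $d<n$.
\end{thmD}

This replaces the range $n\geqslant2d+2$ for surjectivity in \cite{FLLLWW20} by the sharp one. For equal parameters the threshold can also be read off from the aperiodicity results of \cite{FLLLW20}; for the type A analogue see \cite{DDF12}. We do not treat integral forms, or the three variant types, in Theorems C and D.

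\subsection{Organization}
Section 2 describes the Schur algebra in terms of words. Section 3 proves the multiplication formula. Section 4 constructs $\Kc$ and its central elements. Theorems C and D are proved in Section 5.

\section{Preliminary}

\subsection{Notation}
Let $r\geqslant0$, $d\geqslant2$ and $n=2r+2$. Write $[a..b]=[a,b]\cap\Z$. Let $\mathbb A=\Z[q^{\pm\frac12},q_0^{\pm\frac12},q_1^{\pm\frac12}]$, with field of fractions $\F$, and put
\[
v=q^{-1},\qquad t=v^2,\qquad u_0=q_0^{-1}q_1^{-1},\qquad u_1=q_0q_1^{-1}.
\]
We use $[a]=(t^a-1)/(t-1)$, $[a]^!=[1]\cdots[a]$, and $(u)_a=\prod_{l=0}^{a-1}(1+ut^l)$. The Gaussian binomial $\qb ab$ in $t$ is zero unless $0\leqslant b\leqslant a$.

\subsection{Affine Weyl group}
The Weyl group $W=\langle s_0,\dots,s_d\rangle$ of type $\widetilde C_d$ acts on points $f\in\mathbb R^d$. Here $s_0$ negates $f_1$, $s_i$ exchanges $f_i$ and $f_{i+1}$ for $0<i<d$, and $s_d$ replaces $f_d$ by $n-f_d$. The reflecting hyperplanes are given by
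\[
f_p\pm f_{p'}\in n\Z\quad(p\ne p'),\qquad f_p\in n\Z,\qquad f_p\in r+1+n\Z,
\]
and we give them the weights $t,u_0,u_1$ respectively. A hyperplane \emph{separates} $f$ if $f$ and the alcove $0<f_1<\dots<f_d<r+1$ lie in opposite open half-spaces. Let $\chi(f)$ be the product of the weights of the hyperplanes separating $f$.

For $w\in W$ put $\chi(w)=\chi(wf)$, with $f$ in the alcove. The same equality holds if $f$ is in the closed alcove and $w$ is shortest in $w\,\mathrm{Stab}(f)$. For a finite set $X\subset W$ put $\chi(X)=\sum_{w\in X}\chi(w)$.

We call elements of $\Z^d$ \emph{words}. We say that $s_0$, $s_i$ or $s_d$ is an \emph{ascent} of $f$ if $f_1>0$, $f_i<f_{i+1}$ or $f_d<r+1$ respectively, and a \emph{descent} if the opposite strict inequality holds. Let $\Lambda_{r,d}$ be the set of $\lambda=(\lambda_0,\dots,\lambda_{r+1})\in\N^{r+2}$ with sum $d$. The words $f_\lambda=(0^{\lambda_0},\dots,(r+1)^{\lambda_{r+1}})$ represent the $W$-orbits on $\Z^d$. Let $W_\lambda$ be the stabilizer of $f_\lambda$.

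\subsection{Affine Hecke algebra and affine quantum Schur algebra}
The Hecke algebra $\HH$ over $\mathbb A$ has the basis $\tau_w$ $(w\in W)$, where the $\tau_i=\tau_{s_i}$ satisfy the braid relations and $(\tau_i-\chi(s_i))(\tau_i+1)=0$. In the notation of \cite{LY}, $\tau_w=q_w^{-1}T_w$. Put $\tau_X=\sum_{w\in X}\tau_w$, $x_\lambda=\tau_{W_\lambda}$ and
\[
\Sc=\mathrm{End}_\HH\Big(\bigoplus_{\lambda\in\Lambda_{r,d}}x_\lambda\HH\Big),\qquad
\M=\bigoplus_{\lambda\in\Lambda_{r,d}}\HH x_\lambda .
\]
We use the standard facts on parabolic double cosets freely; see \cite[Chapter 4]{DDPW08}. The left module $\M$ has the basis $m_f=\tau_{wW_\lambda}$, where $f=wf_\lambda$ runs over $\Z^d$, and
\begin{equation}\label{eq:act}
\tau_im_f=\begin{cases}
m_{s_if}&\text{if $s_i$ is an ascent of $f$},\\
\chi(s_i)m_f&\text{if $s_if=f$},\\
\chi(s_i)m_{s_if}+(\chi(s_i)-1)m_f&\text{if $s_i$ is a descent of $f$}.
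\end{cases}
\end{equation}
We use \eqref{eq:act} for words of any length and write concatenation as a tensor product.

Let $G$ be a finite standard parabolic subgroup. A vector $Y$ is \emph{$G$-invariant} if $\tau_iY=\chi(s_i)Y$ for all $s_i\in G$. By \eqref{eq:act} this means that $Y$ is a combination of the orbit sums $m_{Gf}=\sum_{f'\in Gf}m_{f'}$. Each $G$-orbit has a unique \emph{minimal} word, which has no descent in $G$. For standard parabolic subgroups $G\subset G'$, let $G'/G$ denote the set of shortest coset representatives.

\begin{lemma}\label{lem:merge}
Let $G\subset G'$ be finite standard parabolic subgroups. Let $f$ be minimal in $Gf$ and let $f^\circ$ be minimal in $G'f$. Then, with subscripts denoting stabilizers,
\[
\tau_{G'/G}\,m_{Gf}=\frac{\chi(f)}{\chi(f^\circ)}\,\frac{\chi(G'_{f^\circ})}{\chi(G_f)}\,m_{G'f}.
\]
The first fraction is the product of the weights of the reflecting hyperplanes of $G'$ that separate $f$.
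\end{lemma}
\begin{proof}
We have $\tau_Gm_f=\chi(G_f)m_{Gf}$, and likewise for $G'$ and $f^\circ$. If $w\in G'$ is shortest with $f=wf^\circ$, then $m_f=\tau_wm_{f^\circ}$, and $\chi(w)=\chi(f)/\chi(f^\circ)$ is the stated product. Now use $\tau_{G'/G}\tau_G=\tau_{G'}$ and $\tau_{G'}\tau_w=\chi(w)\tau_{G'}$.
\end{proof}

\subsection{Matrix description}
A \emph{content} is a finitely supported function $\alpha:\Z\to\N$. Its size is $|\alpha|$, its partial sums are written $\alpha_{<k}$, $\alpha_{\geqslant k}$ and so on, and $\varepsilon_k$ is the content of one letter $k$. Let $m_\alpha$ be the sum of the $m_f$ over all words of content $\alpha$. Thus
\begin{equation}\label{eq:split}
m_\alpha=\sum_{|\beta|=b}m_{\alpha-\beta}\otimes m_\beta\qquad(0\leqslant b\leqslant|\alpha|),
\end{equation}
where a term with a negative entry is zero. For $M_{a,b}=\tau_{\mathfrak S_{a+b}/(\mathfrak S_a\times\mathfrak S_b)}$, $|\alpha|=a$ and $|\beta|=b$, Lemma~\ref{lem:merge} gives
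\begin{equation}\label{eq:merge}
M_{a,b}(m_\alpha\otimes m_\beta)=\prod_kt^{\alpha_k\beta_{<k}}\qb{\alpha_k+\beta_k}{\alpha_k}\;m_{\alpha+\beta}.
\end{equation}

Let $\Xi_{n,d}$ be the set of matrices $A=(a_{ij})_{i,j\in\Z}$ over $\N$ such that $a_{ij}=a_{-i,-j}=a_{i+n,j+n}$, the entries $a_{00}$ and $a_{r+1,r+1}$ are odd, and $\sum_{i=1}^n\sum_ja_{ij}=2d+2$. A fundamental domain for the indices is
\[
I^+=(\{0\}\times\N)\sqcup([1..r]\times\Z)\sqcup(\{r+1\}\times\Z_{\leqslant r+1}).
\]
On $I^+$ put $a'_{ij}=(a_{ij}-1)/2$ if $i=j\in\{0,r+1\}$, and $a'_{ij}=a_{ij}$ otherwise. Set
\[
\row(A)_i=\sum_{j:(i,j)\in I^+}a'_{ij},\quad \col(A)=\row(A^T),\quad
[A]^!_{\mathfrak c}=(u_0)_{a'_{00}}(u_1)_{a'_{r+1,r+1}}\prod_{(i,j)\in I^+}[a'_{ij}]^!.
\]
A tuple of contents $\boldsymbol\eta=(\eta^0,\dots,\eta^{r+1})$ determines a matrix $A=\Mat(\boldsymbol\eta)$ by
\[
a_{0k}=\eta^0_k+\eta^0_{-k}+\delta_{k0},\qquad a_{ik}=\eta^i_k\ \ (1\leqslant i\leqslant r),\qquad
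a_{r+1,k}=\eta^{r+1}_k+\eta^{r+1}_{n-k}+\delta_{k,r+1}.
\]
A tuple of contents is \emph{reduced} if its first member is supported on $k\geqslant0$ and its last on $k\leqslant r+1$. Every $A$ comes from exactly one reduced tuple.

Cut a word of $W_\lambda gf_\mu$ into segments of lengths $\lambda_0,\dots,\lambda_{r+1}$ and apply $\Mat$ to their contents. This is the bijection of \cite[Lemma 2.7]{FLLLW23} between double cosets $W_\lambda gW_\mu$ and matrices $A$ with $\row(A)=\lambda$, $\col(A)=\mu$. The basis element $e_A$ of $\Sc$ kills $x_\nu\HH$ for $\nu\neq\mu$ and sends $x_\mu$ to $\tau_{W_\lambda gW_\mu}$. As an element of $\HH x_\mu$, this image is
\begin{equation}\label{eq:mA}
m_A=\sum_{\Mat(\boldsymbol\eta)=A}m_{\eta^0}\otimes\dots\otimes m_{\eta^{r+1}}.
\end{equation}
The minimal word $f^\circ$ of this orbit lists each member of the reduced tuple in increasing order, and $\chi((W_\lambda)_{f^\circ})=[A]^!_{\mathfrak c}$.

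\section{Multiplication formula}

\subsection{Crossing two strands}
For contents $\alpha,\gamma\leqslant\xi$ put $\rho_k=(\xi-\alpha-\gamma)_{<k}$. If all $\rho_k\geqslant0$, define
\begin{equation}\label{eq:R}
\mathcal R(\xi;\gamma,\alpha)=\prod_{k\in\Z}\ \sum_{s\geqslant0}
t^{\alpha_k\gamma_{<k}+(\alpha_k-s)(\rho_k+\gamma_k-s)}
\qb{\gamma_k}{s}\qb{\xi_k-\gamma_k}{\alpha_k-s}\prod_{l=0}^{s-1}(t^{\rho_k}-t^l).
\end{equation}
Otherwise put $\mathcal R(\xi;\gamma,\alpha)=0$. Clearly $\mathcal R(\xi;\gamma,\alpha)\in\N[t-1]$.

Consider a vector space $V$ over a field with $t$ elements, with a finite increasing filtration $(V_k)$. A subspace $U$ has the filtration $U_k=U\cap V_k$, and its \emph{type} is the content $(\dim U_k/U_{k-1})_k$.

\begin{lemma}\label{lem:count}
If $V$ has type $\xi$ and $U\subset V$ has type $\gamma$, then $\mathcal R(\xi;\gamma,\alpha)$ is the number of subspaces $U'$ of type $\alpha$ with $U'\cap U=0$.
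\end{lemma}
\begin{proof}
There is no such subspace if some $\rho_k<0$. Otherwise we choose the $U'_k$ successively. Given $U'_{k-1}$, put $\overline V=V_k/(U'_{k-1}\oplus U_{k-1})$. The images $V'$ of $V_{k-1}$ and $\overline U$ of $U_k$ have dimensions $\rho_k$ and $\gamma_k$, and they meet trivially. The image of an admissible $U'_k$ is an $\alpha_k$-dimensional subspace $Y$ with $Y\cap V'=Y\cap\overline U=0$. Each such $Y$ comes from $t^{\alpha_k\gamma_{<k}}$ choices of $U'_k$.

Write $\overline V=V'\oplus V''$ with $\overline U\subset V''$, so $\dim V''=\xi_k$. Then $Y$ is the graph of a map $Y''\to V'$, where $Y''\subset V''$, and this map must be injective on $Y''\cap\overline U$. The number of $Y''$ with $\dim Y''\cap\overline U=s$ is $t^{(\alpha_k-s)(\gamma_k-s)}\qb{\gamma_k}s\qb{\xi_k-\gamma_k}{\alpha_k-s}$. For each of them there are $t^{\rho_k(\alpha_k-s)}\prod_{l<s}(t^{\rho_k}-t^l)$ maps.
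\end{proof}

Let $R_{a,b}=\tau_w$, where $w$ exchanges the first $a$ letters of a word with the last $b$ letters, keeping the order within each part.

\begin{proposition}\label{prop:R}
If $|\alpha|=a$ and $|\beta|=b$, then
\[
R_{a,b}(m_\alpha\otimes m_\beta)=\sum_{\gamma+\delta=\alpha+\beta,\ |\gamma|=b}\mathcal R(\alpha+\beta;\gamma,\alpha)\,m_\gamma\otimes m_\delta .
\]
\end{proposition}
\begin{proof}
Both sides are polynomial in $t$, so let $t$ be a prime power and let $V$ have type $\alpha+\beta$. A complete flag $F$ in $V$ determines a word whose first $p$ letters have the type of $F_p$ as their content. Identify $m_f$ with the indicator function of the flags with word $f$. Then \eqref{eq:act} becomes the usual action of the Hecke algebra on functions on flags. Indeed, in a plane of type $\varepsilon_k+\varepsilon_l$ with $k<l$, one line has type $\varepsilon_k$ and $t$ lines have type $\varepsilon_l$.

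The flags $F'$ in relative position $w$ to $F$ correspond bijectively to the complements $F'_a$ of $F_b$. So for a function $\varphi$ that depends only on $F'_a$,
\begin{equation}\label{eq:flag}
(R_{a,b}\varphi)(F)=\sum_{U''\oplus F_b=V}\varphi(U'').
\end{equation}
The vector $m_\alpha\otimes m_\beta$ is the indicator of the condition that $F'_a$ has type $\alpha$. Apply Lemma~\ref{lem:count}.
\end{proof}

\subsection{Reflecting a strand}
Define $Q_0(u)=1$, $Q_1(u)=u-1$ and
\begin{equation}\label{eq:Q}
Q_{\sigma+1}(u)=t^\sigma(u-1)Q_\sigma(u)+ut^{\sigma-1}(t^\sigma-1)Q_{\sigma-1}(u).
\end{equation}
Up to normalization these are special values of Al-Salam--Carlitz polynomials. They lie in $\N[t-1,u-1]$.

For a content $\alpha$, let $\alpha^+$ and $\alpha^-$ be its restrictions to the positive and the negative letters. Let $\alpha^\flat$ be obtained from $\alpha^+$ by negating all letters, and put $\xi(\alpha)=\alpha^\flat+\alpha^-+\alpha_0\varepsilon_0$. When $\xi(\beta)=\xi(\alpha)$, put $b=\beta_{\geqslant0}$ and
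\begin{equation}\label{eq:B}
\mathcal B_u(\beta,\alpha)=u^b\,t^{\binom b2}\!\!
\sum_{\substack{0\leqslant c\leqslant\alpha_0,\ \sigma\geqslant0\\ c+\sigma=\beta_{<0}-\alpha_{>0}}}\!\!
t^{b\sigma}Q_\sigma(u)\,\mathcal R\big(\xi(\alpha);\beta^\flat+\beta_0\varepsilon_0,\ \alpha^\flat+c\varepsilon_0\big).
\end{equation}
Let $\Gamma_a=\tau_0(\tau_1\tau_0)\cdots(\tau_{a-1}\cdots\tau_1\tau_0)$. This is $\tau_w$ for the involution $w:f\mapsto\bar f=(-f_a,\dots,-f_1)$. Comparing lengths gives
\begin{equation}\label{eq:braid}
\Gamma_a\tau_i=\tau_{a-i}\Gamma_a\quad(0<i<a),\qquad
\Gamma_{a+b}=(\Gamma_b\otimes1)R_{a,b}(\Gamma_a\otimes1).
\end{equation}

\begin{proposition}\label{prop:B}
If $|\alpha|=a$, then $\Gamma_am_\alpha=\sum_{\xi(\beta)=\xi(\alpha)}\mathcal B_{u_0}(\beta,\alpha)\,m_\beta$.
\end{proposition}
\begin{proof}
Write $u=u_0$. By \eqref{eq:braid} the left side is $\mathfrak S_a$-invariant. The multiset of absolute values of the letters is preserved, so only the stated $m_\beta$ occur. We make two observations from \eqref{eq:act}.

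(a) If all letters of $f$ are positive, then $\Gamma_a$ acts on $m_f$ through ascents only, so $\Gamma_am_f=m_{\bar f}$. If $s_i$ is an ascent of a word $f$, the coefficient of $m_f$ in $\tau_iY$ is $\chi(s_i)$ times that of $m_{s_if}$ in $Y$. Since $w=w^{-1}$, it follows for positive $f$ that the coefficient of $m_f$ in $\Gamma_aY$ is $u^at^{\binom a2}$ times that of $m_{\bar f}$ in $Y$.

(b) The formulas for $\tau_0,\dots,\tau_{a-1}$ make sense for letters in any symmetric subset of $\mathbb R$. For an odd, weakly increasing map $\psi$ between two such alphabets, with finite fibres, the map $m_f\mapsto\sum_{\psi(f')=f}m_{f'}$ commutes with these operators.

In Steps 1--4 the letter $0$ does not occur. Let $\Pi$ be the projection onto the span of the words with only negative letters. It commutes with $\tau_i$ for $i>0$.

\emph{Step 1.} If $\gamma=\gamma^-$ has size $\sigma$, then $\Pi\Gamma_\sigma m_\gamma$ is a multiple of $m_\gamma$. Apply (b) to the sign map on a finite alphabet. It sends $m_{\sigma\varepsilon_{-1}}$ to the sum of all such $m_\gamma$, and it commutes with $\Pi$. Hence the multiple is a scalar $Q'_\sigma$ depending only on $\sigma$.

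\emph{Step 2.} With $p=|\alpha^+|$ and $\sigma=|\alpha^-|$, we claim that
\begin{equation}\label{eq:step2}
\Pi\Gamma_am_\alpha=Q'_\sigma M_{p,\sigma}(m_{\alpha^\flat}\otimes m_{\alpha^-})
=Q'_\sigma\,\mathcal R(\xi(\alpha);0,\alpha^\flat)\,m_{\xi(\alpha)}.
\end{equation}
The element $x=\tau_{\mathfrak S_a}$ commutes with $\Gamma_a$, and $x(m_{\alpha^+}\otimes m_{\alpha^-})=[p]^![\sigma]^!t^{p\sigma}m_\alpha$. By \eqref{eq:braid}, (a), Proposition~\ref{prop:R} and Step 1,
\[
[p]^![\sigma]^!t^{p\sigma}\,\Pi\Gamma_am_\alpha
=x\,\Pi(\Gamma_\sigma\otimes1)R_{p,\sigma}(m_{\alpha^\flat}\otimes m_{\alpha^-})
=Q'_\sigma t^{p\sigma}x(m_{\alpha^\flat}\otimes m_{\alpha^-}).
\]
This is the first equality. The second follows by comparing \eqref{eq:merge} with \eqref{eq:R}.

\emph{Step 3.} Let $b=|\beta^+|$ and $a'=a-b$, and now put $\sigma=a'-|\alpha^+|$. The coefficient of $m_\beta$ in $\Gamma_am_\alpha$ is that of $m_{\beta^+}\otimes m_{\beta^-}$. By \eqref{eq:braid} and (a), it equals $u^bt^{\binom b2}$ times the coefficient of $m_{\beta^\flat}\otimes m_{\beta^-}$ in $R_{a',b}\varphi$, where $\varphi=\Pi(\Gamma_{a'}\otimes1)m_\alpha$. Write $\xi=\xi(\alpha)$. By \eqref{eq:split} and \eqref{eq:step2}, $\varphi=0$ if $\sigma<0$, and otherwise
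\[
\varphi=Q'_\sigma\sum_{\eta\leqslant\alpha^-,\ |\eta|=b}\mathcal R(\xi-\eta;0,\alpha^\flat)\,m_{\xi-\eta}\otimes m_\eta .
\]
In the flag model for a space $V$ of type $\xi$, the last sum is the function that counts the subspaces $U'\subset F'_{a'}$ of type $\alpha^\flat$. Fix $U\subset V$ of type $\beta^\flat$. Such a $U'$ lies in $t^{b\sigma}$ complements of $U$ if $U'\cap U=0$, and in none otherwise. By \eqref{eq:flag} and Lemma~\ref{lem:count}, the coefficient of $m_\beta$ is therefore
\begin{equation}\label{eq:step3}
u^bt^{\binom b2+b\sigma}Q'_\sigma\,\mathcal R(\xi;\beta^\flat,\alpha^\flat).
\end{equation}

\emph{Step 4.} The sum of all words in the letters $\pm1$ is an eigenvector of $\Gamma_a$ with eigenvalue $u^at^{\binom a2}$. So \eqref{eq:step2} gives $\sum_\sigma\qb a\sigma Q'_\sigma=u^at^{\binom a2}$. Put
\[
\mathsf Q(z)=\sum_a\frac{Q'_az^a}{[a]^!},\qquad \mathsf e(z)=\sum_a\frac{z^a}{[a]^!},\qquad \mathsf E(z)=\sum_a\frac{t^{\binom a2}z^a}{[a]^!}.
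\]
Then $\mathsf Q(z)\mathsf e(z)=\mathsf E(uz)$. Since $\mathsf e(tz)=(1+(t-1)z)\mathsf e(z)$ and $\mathsf E(z)=(1-(t-1)z)\mathsf E(tz)$, we get
\[
\mathsf Q(z)=(1-(t-1)uz)(1+(t-1)z)\mathsf Q(tz).
\]
Comparing coefficients gives \eqref{eq:Q}, so $Q'_\sigma=Q_\sigma(u)$.

\emph{Step 5.} In general, replace the letter $0$ by two letters $\pm\frac12$, and apply (b) to the map that sends both back to $0$. The image of $m_\alpha$ is $\sum_cm_{\alpha^{(c)}}$, where $\alpha^{(c)}$ has $c$ letters $\frac12$ and $\alpha_0-c$ letters $-\frac12$. Read off the coefficient at the lift of $\beta$ in which every $0$ becomes $\frac12$. Summing \eqref{eq:step3} over $c$ gives \eqref{eq:B}.
\end{proof}

The symmetry $f\mapsto(r+1-f_d,\dots,r+1-f_1)$ exchanges $\tau_i$ with $\tau_{d-i}$ and $u_0$ with $u_1$. Put $\tilde\alpha_k=\alpha_{r+1-k}$. The mirror image of $\Gamma_a$, which acts on the last $a$ letters, then has the coefficients $\mathcal B_{u_1}(\tilde\beta,\tilde\alpha)$.

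\subsection{Multiplication formula for arbitrary basis elements}\label{sec:states}
Let $B\in\Xi_{n,d}$. Its \emph{strands} are the pairs $(i,j)$ with $(j,i)\in I^+$ such that $i=j$ or $b_{ij}>0$. The strand $(i,j)$ has thickness $b'_{ij}$ and initial label $i$. Arrange the $N$ strands in a row by increasing $j$, and for equal $j$ by increasing $i$. We allow three kinds of moves:
\begin{itemize}
\item[(X)] exchange two adjacent strands if the left one has the larger label;
\item[(L)] if the first strand has label $i<0$, change its label to $-i$;
\item[(R)] if the last strand has label $i>r+1$, change its label to $n-i$.
\end{itemize}
Each move is a descent of the word of labels in $\Z^N$. Hence a maximal sequence of moves is finite, and it ends with weakly increasing labels $i_1\leqslant\dots\leqslant i_N$ in $[0..r+1]$. Fix such a sequence, of length $L$.

The diagonal strands $(j,j)$ are never reflected and never cross each other. A strand can pass to the left of $(0,0)$ only with a negative label, and its label stays nonzero while it is there. So $(0,0)$ is the first strand at the end. Likewise $(r+1,r+1)$ is the last.

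A \emph{state} of $(B,A)$ is a sequence $\bg(0),\dots,\bg(L)$, where $\bg(l)$ assigns to each strand, in the row obtained after $l$ moves, a content whose size is the thickness of the strand. We require three conditions.
\begin{itemize}
\item[(S1)] If $\eta^j$ is the sum of the contents of the strands $(i,j)$ in $\bg(0)$, then $\Mat(\boldsymbol\eta)=A$.
\item[(S2)] The $l$-th move changes only the contents of the strands involved in it, as in the table below, which also defines its weight $w_l$.
\item[(S3)] The tuple $\bg(L)$ is reduced.
\end{itemize}
\[
\begin{array}{c|c|c|c}
\text{move}&\text{contents, from left to right}&\text{condition}&w_l\\ \hline
\text{(X)}&(\alpha,\beta)\to(\gamma,\delta)&\alpha+\beta=\gamma+\delta&\mathcal R(\alpha+\beta;\gamma,\alpha)\\
\text{(L)}&\alpha\to\beta&\xi(\alpha)=\xi(\beta)&\mathcal B_{u_0}(\beta,\alpha)\\
\text{(R)}&\alpha\to\beta&\xi(\tilde\alpha)=\xi(\tilde\beta)&\mathcal B_{u_1}(\tilde\beta,\tilde\alpha)
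\end{array}
\]
There are finitely many states.

For a reduced tuple $\bg=(\gamma^1,\dots,\gamma^N)$ on the final row, put $\theta^i=\sum_{p:\,i_p=i}\gamma^p$ and $C(\bg)=\Mat(\theta^0,\dots,\theta^{r+1})$. Define
\[
\mathrm{inv}(\bg)=\sum_{p<p',\ i_p=i_{p'}}\ \sum_k\gamma^p_k\gamma^{p'}_{<k},\qquad
\mathrm{np}(\theta)=\sum_{k<l,\ k+l<0}\theta_k\theta_l+\sum_{k<0}\binom{\theta_k}2,
\]
\begin{equation}\label{eq:M}
\mathcal M(\bg)=u_0^{\theta^0_{<0}}\,u_1^{\theta^{r+1}_{>r+1}}\,
t^{\mathrm{inv}(\bg)+\mathrm{np}(\theta^0)+\mathrm{np}(\tilde\theta^{r+1})}\,
\frac{[C(\bg)]^!_{\mathfrak c}}{(u_0)_{\gamma^1_0}\,(u_1)_{\gamma^N_{r+1}}\prod_{p,k}[\gamma^p_k]^!}.
\end{equation}
The fraction is a product of Gaussian multinomials and of factors $1+u_0t^l$ and $1+u_1t^l$.

\begin{thm}\label{thm:mult}
Let $A,B\in\Xi_{n,d}$ with $\col(B)=\row(A)$. Then
\[
e_Be_A=\sum_{\text{states}}w_1\cdots w_L\,\mathcal M(\bg(L))\,e_{C(\bg(L))}.
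\]
All the factors $w_l$ and $\mathcal M(\bg(L))$ lie in $\N[t-1,u_0-1,u_1-1]$.
\end{thm}
\begin{proof}
Let $W_\lambda gW_\mu$ be the double coset of $B$, with $g$ shortest. Put $G=W_\lambda\cap gW_\mu g^{-1}$ and $\nu=\col(A)$. We have $e_B(x_\mu)=\tau_{W_\lambda/G}\tau_gx_\mu$ and $m_A\in x_\mu\HH$. Hence
\begin{equation}\label{eq:product}
e_Be_A(x_\nu)=\tau_{W_\lambda/G}\,\tau_g\,m_A .
\end{equation}

The word $g^{-1}f_\lambda$ is the minimal word of $B^T$. It is obtained by writing the initial label of each strand as many times as its thickness. Each move changes this longer word through descents only, along a reduced expression for $R_{a,b}$, for $\Gamma_a$, or for the mirror image of $\Gamma_a$. The last word is $f_\lambda$. So the moves together give a reduced expression of $g$, and $\tau_g$ is the composite of these operators.

By \eqref{eq:split} and \eqref{eq:mA}, $m_A$ is the sum of the tensors given by the tuples $\bg(0)$ satisfying (S1). By Propositions~\ref{prop:R} and~\ref{prop:B}, the coefficient of $m_{\gamma^1}\otimes\dots\otimes m_{\gamma^N}$ in $\tau_gm_A$ is the sum of $w_1\cdots w_L$ over the sequences that satisfy (S1) and (S2) and end at $\bg$.

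The group $g^{-1}Gg$ is the stabilizer of $g^{-1}f_\lambda$ in $W_\mu$. It is the product of a symmetric group for each inner strand and a group of type C for each end strand. Since $g$ fixes the coordinates of the end strands, $G$ has the same description for the final row. The vector $\tau_gm_A$ is $G$-invariant, as $\tau_gx_\mu$ is. The $G$-orbits of words are indexed by the reduced tuples $\bg$. So the coefficient found above, for reduced $\bg$, is the coefficient of the corresponding orbit sum $m_{Gf}$.

It remains to apply Lemma~\ref{lem:merge} with $G'=W_\lambda$. The minimal word $f$ lists each $\gamma^p$ in increasing order. The hyperplanes of $W_\lambda$ that separate $f$ give the monomial in \eqref{eq:M}, and the two stabilizers give the fraction.
\end{proof}

\begin{example}
(1) If $B$ is tridiagonal, the only moves are the exchanges of $(i,i-1)$ with $(i-1,i)$ for $1\leqslant i\leqslant r+1$.

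(2) Let $r\geqslant1$, and let $A_\sigma\in\Xi_{n,d}$ have $a_{1,-1}=\sigma$ and $a_{11}=d-\sigma$. For $B=A=A_d$ one strand of thickness $d$ is reflected, and all other strands are empty. The theorem gives
\[
e_{A_d}^2=\sum_{b+\sigma=d}u_0^b\,t^{\binom b2+b\sigma}Q_\sigma(u_0)\,e_{A_\sigma}.
\]
\end{example}

\section{Stabilization algebra}
From now on scalars are extended to $\F$. Let $\Xi_n^\circ$ be the set of off-diagonal parts of the matrices in $\bigcup_d\Xi_{n,d}$. For $A\in\Xi_n^\circ$ and $\nu\in\Z^{r+2}$, let $A_\nu$ be the matrix with off-diagonal part $A$ and $\col(A_\nu)=\nu$. If it has a negative diagonal entry, we put $e_{A_\nu}=0$ and $m_{A_\nu}=0$. Write $t^\nu=(t^{\nu_0},\dots,t^{\nu_{r+1}})$.

\subsection{Polynomial operations}
Consider a row of strands in which $r+2$ strands, numbered $0,\dots,r+1$, are \emph{principal}. These may have any thickness, while the thickness of every other strand is fixed. The multiplicity of the letter $j$ in the $j$-th principal strand is its \emph{free entry}.

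A \emph{filling} $\ba$ assigns a content to each strand, except that the free entries may be arbitrary integers. Let $m_{\ba}$ be the corresponding tensor, taken to be zero if a free entry is negative. For $\nu\in\Z^{r+2}$, let $\ba+\nu$ be obtained by adding $\nu_j$ to the $j$-th free entry.

An operation $\Theta$ from one row to another, defined for all thicknesses of the principal strands, is \emph{polynomial} if for each $\ba$ there are finitely many fillings $\bb$ and polynomials $P_{\bb}\in\F[y_0,\dots,y_{r+1}]$ such that
\begin{equation}\label{eq:poly}
\Theta m_{\ba+\nu}=\sum_{\bb}P_{\bb}(t^\nu)\,m_{\bb+\nu}\qquad\text{for all }\nu\in\Z^{r+2}.
\end{equation}
Linear combinations and composites of polynomial operations are polynomial.

\begin{lemma}\label{lem:poly}
The following operations are polynomial: reflecting a nonprincipal strand; splitting a nonprincipal strand off a principal one; merging a nonprincipal strand into a principal one by $M_{a,b}$; crossing two strands that are not both principal.
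\end{lemma}
\begin{proof}
An operation on nonprincipal strands has constant coefficients, and so does splitting, by \eqref{eq:split}. (Splitting is zero if the principal strand is too thin.) For fixed $c\geqslant0$ and $x\in\N$, the binomial $\qb xc$ is a polynomial in $t^x$, and this polynomial vanishes for $0\leqslant x<c$. Together with \eqref{eq:merge}, this settles merging.

Consider a crossing $(\alpha,\beta)\to(\gamma,\delta)$ that involves the $j$-th principal strand. In \eqref{eq:R} we have $\xi-\gamma=\delta$ and $\rho_k=(\beta-\gamma)_{<k}=(\delta-\alpha)_{<k}$. The outgoing nonprincipal content ranges over a finite set independent of $\nu$; fix it. Then the $\rho_k$ are constant, and $s$ is bounded by the nonprincipal thickness.

If the left incoming strand is principal, only $\alpha_j$ and $\delta_j$ vary. The coefficient of $\nu_j$ in the exponent is $\gamma_{<j}+\rho_j+\gamma_j-s\geqslant0$. The only varying binomial is $\qb{\delta_j}{\delta_j-\alpha_j+s}$, whose lower index is constant. It vanishes if $\alpha_j<0\leqslant\delta_j$.

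If the right incoming strand is principal, only $\beta_j$ and $\gamma_j$ vary. The coefficient of $\nu_j$ in the total exponent is $\alpha_{>j}+\alpha_j-s\geqslant0$, and the only varying binomial is $\qb{\gamma_j}s$. If $\beta_j<0\leqslant\gamma_j$, then $\alpha_j>\gamma_j+\delta_j$, so every term of the $j$-th factor vanishes.

In both cases the weight is a polynomial in $t^{\nu_j}$. It vanishes when the incoming free entry is negative and the outgoing one is not. This proves \eqref{eq:poly} for all $\nu$.
\end{proof}

\subsection{A degree estimate}
Put $\iota=(\frac12,1,\dots,1,\frac12)$ and define
\[
\deg y_k=\iota_k,\qquad
\deg A=\sum_{(i,j)\in I^+}|i-j|\,a_{ij}=\sum_{i=1}^n\sum_{j>i}(j-i)a_{ij}.
\]
The entries in the last sum may be chosen freely, so
\begin{equation}\label{eq:hilb}
\sum_{A\in\Xi_n^\circ}z^{\deg A}=\prod_{k\geqslant1}(1-z^k)^{-n}.
\end{equation}

Call an embedding $\F\subset\mathbb R$ \emph{admissible} if $t,u_0,u_1>1$. For such an embedding put $\|\sum_fc_fm_f\|=\sum_f|c_f|\chi(f)$. By \eqref{eq:act},
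\begin{equation}\label{eq:norm}
\|\tau_iY\|\leqslant\chi(s_i)\|Y\|,\quad\text{with equality if $Y$ has nonnegative coefficients.}
\end{equation}
In the next lemma $p\to\infty$ through even integers, and $I$ is the identity matrix. Note that $A_{\nu+p\iota}=A_\nu+pI$.

\begin{lemma}\label{lem:deg}
\begin{itemize}
\item[(a)] For $A\in\Xi_{n,d}$, the ratio $\|m_{A+pI}\|/t^{p\deg A}$ stays between two positive constants.
\item[(b)] Let $Y_\nu=\sum_CP_C(t^\nu)m_{C_\nu}$ be a finite sum with nonzero polynomials $P_C$, where the $C_\nu$ all have the same row sums. Suppose that there are constants $c,e$ such that $\|Y_{\nu+p\iota}\|=O((ct^e)^p)$ for every admissible embedding and every $\nu$. Then $\deg C+\deg P_C\leqslant e$ for all $C$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $\lambda=\row(A+pI)$ and let $f^\circ$ be the minimal word of $A+pI$. Then
\[
\|m_{A+pI}\|=\chi(f^\circ)\,\chi(W_\lambda)/[A+pI]^!_{\mathfrak c}.
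\]
Call a letter $j$ in the $i$-th segment of $f^\circ$ \emph{misplaced} if $j\ne i$. There are $a_{ij}$ of these for each off-diagonal $(i,j)\in I^+$. Up to bounded factors, each misplaced letter contributes $t^p$ to $\chi(W_\lambda)/[A+pI]^!_{\mathfrak c}$.

By minimality, a hyperplane separates $f^\circ$ exactly when $f^\circ$ and $f_\lambda$ lie strictly on opposite sides of it. Such a hyperplane involves a misplaced letter, and those involving only misplaced letters contribute a constant. A misplaced $j$ in segment $i$ and a letter $k$ in segment $k$ give one separating hyperplane for each element of $k+n\Z$, and one for each element of $-k+n\Z$, strictly between $i$ and $j$. The number of letters $k$ in segment $k$ grows by $p\iota_k$. So the misplaced letter contributes a constant times $t^{p(|i-j|-1)}$ to $\chi(f^\circ)$. This proves (a).

(b) Fix $C$. Choose $\nu$ so that $C_\nu$ has nonnegative entries and the top homogeneous part of $P_C$ is nonzero at $t^\nu$. The vectors $m_{C_\nu+pI}$ for different $C$ have disjoint supports. By (a), $\|Y_{\nu+p\iota}\|$ is at least a positive constant times $t^{p(\deg C+\deg P_C)}$ for large $p$. Hence $t^{\deg C+\deg P_C}\leqslant ct^e$. There are admissible embeddings with $t$ arbitrarily large, and (b) follows.
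\end{proof}

\subsection{Stabilization algebra \texorpdfstring{$\Kc$}{Kc}}
\begin{thm}\label{thm:stab}
For $A,B\in\Xi_n^\circ$ there are polynomials $P^C_{B,A}\in\F[y_0,\dots,y_{r+1}]$, almost all zero, such that for every $d$ and every $\nu\in\Lambda_{r,d}$,
\[
e_{B_\mu}e_{A_\nu}=\sum_{C\in\Xi_n^\circ}P^C_{B,A}(t^\nu)\,e_{C_\nu},\qquad\mu=\row(A_\nu).
\]
If $P^C_{B,A}\neq0$, then $\deg C+\deg P^C_{B,A}\leqslant\deg A+\deg B$.
\end{thm}
\begin{proof}
The strands and moves of \S\ref{sec:states} depend only on $B$. Declare the diagonal strands principal. By \eqref{eq:mA}, $m_{A_\nu}=\sum m_{\ba+\nu}$ over a finite set of fillings independent of $\nu$. By Lemma~\ref{lem:poly}, splitting into the strands of $B$ and performing the moves turns this into a finite sum $\sum_{\bg}P_{\bg}(t^\nu)m_{\bg+\nu}$. The sum is zero if $A_\nu$ or $B_\mu$ has a negative entry, since then it is already zero after splitting.

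Fix a reduced $\bg$ in this sum. We have $C(\bg+\nu)=C_\nu$ for a fixed $C\in\Xi_n^\circ$. If $x$ is the $j$-th free entry, then $(C_\nu)'_{jj}=x+c$ for a constant $c\geqslant0$. The weight \eqref{eq:M} depends on $x$ through a nonnegative power of $t^x$, through $\prod_{l=1}^c[x+l]$, and, for $j=0$ or $r+1$, through $\prod_{l=0}^{c-1}(1+ut^{x+l})$ with $u=u_0$ or $u_1$. So it is a polynomial in $t^\nu$, and it vanishes if $x<0\leqslant x+c$. Theorem~\ref{thm:mult} now gives the expansion.

By \eqref{eq:product} and \eqref{eq:norm}, $\|e_{B_\mu}e_{A_\nu}(x_\nu)\|=\|m_{B_\mu}\|\,\|m_{A_\nu}\|$. The degree bound follows from Lemma~\ref{lem:deg}.
\end{proof}

Let $1_\nu$ be the projection onto $x_\nu\HH$. In $\prod_{d\geqslant2}\Sc$ put
\[
\langle A\rangle=\sum_\nu e_{A_\nu},\qquad h_k=\sum_\nu v^{\nu_k}1_\nu,\qquad y_k=h_k^2 .
\]
The elements $\langle A\rangle h^{\mathbf j}$, for $A\in\Xi_n^\circ$ and $\mathbf j\in\Z^{r+2}$, are linearly independent, because a Laurent polynomial that vanishes at $v^\nu$ for all large $\nu$ is zero. Let $\Kc$ be their span. Let $\mathbb K_{\leqslant e}$ be the span of the $\langle A\rangle y^{\mathbf j}$ with $\mathbf j\in\N^{r+2}$ and $\deg A+\deg y^{\mathbf j}\leqslant e$. This space has finite dimension.

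We recall the algebra $\dK$ of \cite[Corollary 5.3]{LY}. There one puts $[A]=\mathsf n(A)e_A$, where $\mathsf n(A)$ is a monomial in the parameters with $\mathsf n(A+pI)=\mathsf n(A)q^{pc(A)}$ for a constant $c(A)$. For large even $p$ the coefficient of $[C+pI]$ in $[B+pI][A+pI]$ is a Laurent polynomial in $\pi=q^{-p}$. Its value at $\pi=1$ is the structure constant of $\dK$ for the basis $\{[A_\nu]\mid A\in\Xi_n^\circ,\ \nu\in\Z^{r+2}\}$.

\begin{corollary}\label{cor:K}
The space $\Kc$ is a unital subalgebra, and $\mathbb K_{\leqslant e}\mathbb K_{\leqslant e'}\subset\mathbb K_{\leqslant e+e'}$. Its modified form
\[
\bigoplus_{\nu\in\Z^{r+2}}\Kc\Big/\sum_k\Kc(h_k-v^{\nu_k})
\]
is isomorphic to $\dK$.
\end{corollary}
\begin{proof}
The $h_k$ commute with each $\langle A\rangle$ up to scalars, so the first assertion is Theorem~\ref{thm:stab}. The modified form has the basis $\langle A\rangle1_\nu$, with structure constants $P^C_{B,A}(t^\nu)$. Now $P^C_{B,A}(t^{\nu+p\iota})$ is a polynomial in $\pi$ whose value at $\pi=1$ is $P^C_{B,A}(t^\nu)$. Hence $\langle A\rangle1_\nu\mapsto\mathsf n(A_\nu)^{-1}[A_\nu]$ is an isomorphism.
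\end{proof}

\subsection{Central elements}
The anti-automorphism $\tau_w\mapsto\tau_{w^{-1}}$ identifies $\Sc$ with $\mathrm{End}_\HH(\M)$. Under this identification
\begin{equation}\label{eq:transp}
e_A\cdot x_\mu=m_{A^T}\qquad(\mu=\col(A)).
\end{equation}
Put $\tau'_i=\chi(s_i)\tau_i^{-1}=\tau_i+1-\chi(s_i)$ and $c_d=(u_0u_1)^{1/2}t^{d-1}$. The Bernstein elements $X_1,\dots,X_d$ are given by
\begin{equation}\label{eq:X}
\begin{aligned}
c_dX_p&=\tau_{p-1}\cdots\tau_1\tau_0\tau_1\cdots\tau_d\,\tau'_{d-1}\cdots\tau'_p,\\
c_dX_p^{-1}&=\tau_p\cdots\tau_{d-1}\,\tau'_d\cdots\tau'_1\tau'_0\tau'_1\cdots\tau'_{p-1}.
\end{aligned}
\end{equation}
We need the following facts from the Bernstein presentation \cite{Lu89,Sa99}. The $X_p$ commute. For $0<i<d$ we have $\tau_iX_i\tau_i=tX_{i+1}$, and $\tau_i$ commutes with $X_p$ for $p\neq i,i+1$. The elements $\zeta_s=\sum_p(X_p^s+X_p^{-s})$ are central in $\HH$.

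Let $\mathsf z_s\in\prod_d\Sc$ be the element that acts on $\M$ as $t^{ds}\zeta_s$.

\begin{proposition}\label{prop:z}
For $s\geqslant1$ we have $\mathsf z_s\in\mathbb K_{\leqslant sn}$.
\end{proposition}
\begin{proof}
\emph{Step 1: inverse crossings.} Let $Y$ be invariant in the first $a$ of $a+1$ positions, so that $\tau_i'Y=Y$ for $0<i<a$. We have
\[
\tau'_1\cdots\tau'_a=\tau_1\cdots\tau_a-(t-1)\sum_{k=1}^a\tau_{k+1}\cdots\tau_a\,\tau'_1\cdots\tau'_{k-1}.
\]
Therefore
\begin{equation}\label{eq:inverse}
\tau'_1\cdots\tau'_aY=\big(tR_{a,1}-(t-1)M_{a,1}\big)Y,
\end{equation}
and the mirror identity also holds. Consider a row consisting of the principal strands and one strand of thickness $1$, in position $p$. By \eqref{eq:X}, \eqref{eq:inverse} and Lemma~\ref{lem:poly}, the operations $t^dX_p^{\pm1}$ on this row are polynomial.

\emph{Step 2: power sums.} Now let all strands be principal. Fix one of them and number its positions $1,\dots,a$. Put $\mathsf g_i=X_iz/(1-X_iz)$. If $\tau_iY=tY$, the Bernstein relation
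\[
\tau_i\mathsf g_i=\mathsf g_{i+1}\tau_i+(t-1)\frac{\mathsf g_i-\mathsf g_{i+1}}{1-X_i/X_{i+1}}
\]
gives $\tau_i\mathsf g_iY=\mathsf g_{i+1}(1+(1-t)\mathsf g_i)Y$. For $Y$ invariant in the strand, the sum $M_{1,a-1}=\sum_{k=1}^a\tau_{k-1}\cdots\tau_1$ then telescopes to the Hall--Littlewood generating function (cf.\ \cite[III.2]{Ma95}):
\[
Y+(1-t)\sum_{s\geqslant1}z^sM_{1,a-1}X_1^sY=\prod_{i=1}^a\frac{1-tX_iz}{1-X_iz}\,Y .
\]
For $a=0$ the sum on the left is zero. By Step 1, the operations $t^{ds}M_{1,a-1}X_1^s$ are polynomial. Taking logarithms expresses $(1-t^s)t^{ds}\sum_{i=1}^aX_i^s$ as a polynomial in these operations, with coefficients independent of $a$ and $d$. The same holds for negative powers, by the symmetry $X_i\mapsto X_{a+1-i}^{-1}$, $\tau_i\mapsto\tau_{a-i}$ of the relations. Summing over the strands shows that $t^{ds}\zeta_s$ is a polynomial operation.

Apply it to $x_\nu=m_{\mathbf0+\nu}$. The result is $W_\nu$-invariant, since $\zeta_s$ is central. So it is a combination of the $m_{C_\nu}$ with $\row(C_\nu)=\nu$, and the coefficient of $m_{C_\nu}$ is that of its reduced tuple. Hence $t^{ds}\zeta_sx_\nu=\sum_CP_C(t^\nu)m_{C_\nu}$ for a finite family of polynomials $P_C$. By \eqref{eq:transp}, $\mathsf z_s=\sum_C\langle C^T\rangle P_C(y)$.

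\emph{Step 3: the degree.} By \eqref{eq:norm}, $\tau_i$ and $\tau_i'$ have operator norm at most $2\chi(s_i)$. By \eqref{eq:X}, $\|t^{ds}\zeta_sx_\nu\|=O(d(2t)^{2ds})$. Replacing $\nu$ by $\nu+p\iota$ increases $2d$ by $pn$. So Lemma~\ref{lem:deg}(b) applies with $e=sn$ and $c=2^{sn+1}$. Finally, $\deg C^T=\deg C$.
\end{proof}

\section{Quantum symmetric pairs}
In this section $r\geqslant1$.

\subsection{The quantum symmetric pair \texorpdfstring{$(\U,\Uc)$}{(U,Uc)}}
Let $\U_\circ$ be the Drinfeld--Jimbo algebra of affine type A over $\F$ generated by $E_i,F_i$ and commuting elements $D_i^{\pm1}$, for $i\in\Z/n\Z$. With $K_i=D_iD_{i+1}^{-1}$, the relations are the quantum Serre relations and
\[
D_iE_jD_i^{-1}=v^{\delta_{ij}-\delta_{i,j+1}}E_j,\quad
D_iF_jD_i^{-1}=v^{\delta_{i,j+1}-\delta_{ij}}F_j,\quad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{v-v^{-1}}.
\]
Quantum affine $\mathfrak{gl}_n$ is the Hopf algebra $\U=\U_\circ\otimes\F[z_s^+,z_s^-\mid s\geqslant1]$; see \cite[Chapter 2]{DDF12}. The $z_s^\pm$ are primitive, the $D_i$ are group-like, and
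\[
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad\Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i .
\]
It has a triangular decomposition with middle factor $\U^0=\F[D_i^{\pm1}]$.

The natural module $\Omega$ has the basis $\omega_k$, $k\in\Z$. With Kronecker symbols taken modulo $n$,
\[
E_i\omega_k=\delta_{i+1,k}\omega_{k-1},\quad F_i\omega_k=\delta_{ik}\omega_{k+1},\quad
D_i\omega_k=v^{\delta_{ik}}\omega_k,\quad z_s^\pm\omega_k=\omega_{k\mp sn}.
\]
Write $\omega_f=\omega_{f_1}\otimes\dots\otimes\omega_{f_d}$ and $J=[-r..r+1]$. Let $\HH^{\mathfrak a}\subset\HH$ be the affine Hecke algebra of type A generated by $\tau_1,\dots,\tau_{d-1}$ and the $X_p^{\pm1}$. We use two published results.
\begin{itemize}
\item[(A1)] \cite[Chapter 3]{DDF12} The algebra $\HH^{\mathfrak a}$ acts on $\Omega^{\otimes d}$ and commutes with $\U$. The element $X_p$ subtracts $n$ from the $p$-th letter. For $f\in J^d$ we have $\tau_i\omega_f=v\omega_{s_if}$ if $f_i<f_{i+1}$, and $\tau_i\omega_f=t\omega_f$ if $f_i=f_{i+1}$.
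\item[(A2)] \cite{DF15} The algebra $\U$ acts faithfully on $\bigoplus_{d\geqslant0}\Omega^{\otimes d}$.
\end{itemize}
In (A1) we have shifted the window $[1..n]$ to $J$, which rotates the Dynkin diagram, and we have written the Hecke action on the left.

Put $H_0=D_0$, $H_{r+1}=D_{r+1}$ and $H_k=D_kD_{-k}$ for $1\leqslant k\leqslant r$. Define
\[
B_i=E_i+\varsigma_iF_{-i-1}K_i,\qquad Z_s=z_s^++z_s^-,
\]
where
\[
\varsigma_0=u_0^{1/2},\qquad\varsigma_{-1}=vu_0^{-1/2},\qquad\varsigma_r=vu_1^{-1/2},\qquad\varsigma_{r+1}=u_1^{1/2},
\]
and $\varsigma_i=1$ otherwise. The $B_i$ are the generators in \cite[Proposition 6.1]{LY}, where $K_i$ denotes the inverse of ours; see also \cite{Ko14,FLLLWW20}. Let $\Uc_\circ\subset\U_\circ$ be generated by the $B_i$ and the $H_k^{\pm1}$, and let
\[
\Uc=\Uc_\circ\otimes\F[Z_1,Z_2,\dots]\subset\U .
\]
The $Z_s$ are primitive, $K_iK_{-i-1}^{-1}$ is a Laurent monomial in the $H_k$, and
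\[
\Delta(B_i)=B_i\otimes K_i+1\otimes E_i+\varsigma_iK_iK_{-i-1}^{-1}\otimes F_{-i-1}K_i .
\]
Hence $\Delta(\Uc)\subset\Uc\otimes\U$.

\subsection{Chevalley generators}
For $f\in J^d$ we have
\begin{equation}\label{eq:chiJ}
\chi(f)=t^{\#\{p<p'\mid f_p>f_{p'}\}+\#\{p<p'\mid f_p+f_{p'}<0\}}\,u_0^{\#\{p\mid f_p<0\}}.
\end{equation}
The $\HH^{\mathfrak a}$-module $\Omega^{\otimes d}$ is induced from the span of the $\omega_f$ with $f\in J^d$. So there is an $\HH^{\mathfrak a}$-linear map
\[
\Phi:\Omega^{\otimes d}\to\M,\qquad\omega_f\mapsto\chi(f)^{-1/2}m_f\quad(f\in J^d).
\]
For $\mathbf c\in\Z^d$ and $f\in J^d$, the vectors $X^{\mathbf c}m_f$ are defined over $\mathbb A$. When all parameters are set to $1$ they become the distinct basis vectors $m_{f-n\mathbf c}$. Hence they are linearly independent, and $\Phi$ is injective. Its image contains every $x_\lambda$.

For $i\in\Z/n\Z$ let $\mathsf b_i=\langle E_\theta^{i,i+1}\rangle\in\mathbb K_{\leqslant1}$. Here $E_\theta^{i,i+1}$ has the entry $1$ at the periodic translates of $(i,i+1)$ and $(-i,-i-1)$, and $0$ elsewhere. The next proposition is close to the tensor space calculations of \cite{FLLLWW20}. The Schur duality there is set up for $r\geqslant d$, so we give a proof for all $d$.

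\begin{proposition}\label{prop:chev}
For every $d\geqslant2$ we have $\mathsf b_i\Phi=\Phi B_i\kappa_i$, where
\[
\kappa_r=u_1v^{-3}H_{r+1}^3,\qquad\kappa_{r+1}=u_1^{-1/2}v^{-1}H_rH_{r+1}^{-1},
\]
and $\kappa_i=v^{-1}(u_0^{1/2}v^{-1})^{\delta_{i,-1}}D_{i+1}D_{-i-1}$ for $-r\leqslant i<r$.
\end{proposition}
\begin{proof}
Both sides are $\HH^{\mathfrak a}$-linear, so it suffices to apply them to $\omega_f$ for a weakly increasing $f\in J^d$. Let $\alpha$ be the content of $f$. For $Y\in\M$ and $U\in\U$, write $Y\approx U$ if $Y=\chi(f)^{1/2}\Phi(U\omega_f)$. We must show that $\mathsf b_im_f\approx B_i\kappa_i$.

\emph{Step 1: the action of $\mathsf b_i$.} Write $m_f=\tau_wx_\mu$ with $w$ shortest. If $\mathsf b_ix_\mu\ne0$, then \eqref{eq:transp} gives $\mathsf b_ix_\mu=\tau_{W_\mu/(W_\mu\cap W_\lambda)}x_\lambda$, where $f_\lambda$ differs from $f_\mu$ by $1$ in one letter. The group $W_\mu\cap W_\lambda$ is the stabilizer of $(f_\lambda+f_\mu)/2$. Multiplying by $\tau_w$ gives
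\[
\mathsf b_im_f=\sum_{f'}\frac{\chi((f+f')/2)}{\chi(f')}\,m_{f'}.
\]
Here $f'$ is obtained from $f$ by lowering one letter $\equiv i+1$ by $1$, or by raising one letter $\equiv-i-1$ by $1$. The coefficient is the product of the weights of the hyperplanes through $f'$ that separate $f$.

Let $\Lo_k$ (resp.\ $\Ra_k$) be the sum of the $m_{f'}$ obtained by lowering (resp.\ raising) one letter $k$. For our $f$, such hyperplanes occur only when a letter is raised, and only of the forms $f_p+f_{p'}=0$ and $f_p=0$. Thus
\begin{equation}\label{eq:b}
\begin{gathered}
\mathsf b_im_f=\Lo_{i+1}+u_0^{\delta_{i0}}t^{\alpha_i}\Ra_{-i-1}\quad(-r\leqslant i<r),\\
\mathsf b_rm_f=\Lo_{r+1}+\Ra_{r+1},\qquad\mathsf b_{r+1}m_f=\Lo_{-r}+\Ra_r .
\end{gathered}
\end{equation}

\emph{Step 2: changes inside $J$.} Lowering the $p$-th letter $k$ has the coefficient $v^{p-\alpha_k}$ in $E_{k-1}\omega_f$ and creates $p-1$ inversions. Raising it has the coefficient $v^{1-p}$ in $F_k\omega_f$ and creates $\alpha_k-p$ inversions. By \eqref{eq:chiJ}, with $\alpha_{-r-1}=0$,
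\begin{equation}\label{eq:inside}
\begin{aligned}
\Lo_k&\approx(u_0^{1/2}v^{-1})^{\delta_{k0}}v^{\alpha_k+\alpha_{-k}-1}E_{k-1}&&(-r<k\leqslant r+1),\\
\Ra_k&\approx u_0^{-\delta_{k,-1}/2}v^{\alpha_k-\alpha_{-k-1}-1}F_k&&(-r\leqslant k\leqslant r).
\end{aligned}
\end{equation}
Together with \eqref{eq:b}, this proves the proposition for $-r\leqslant i<r$.

For the other two cases we use
\[
\varrho=v^{1-d}X_1\tau_1\cdots\tau_{d-1}=(u_0u_1)^{-1/2}v^{1-d}\tau_0\tau_1\cdots\tau_d,\qquad
\varrho^{-1}=v^{1-d}X_d^{-1}\tau_{d-1}\cdots\tau_1 .
\]
The relation $\tau_iX_i\tau_i=tX_{i+1}$ shows that $\tau_i\omega_g=v\omega_{s_ig}$ also holds when $(g_i,g_{i+1})$ is $(-r-1,-r)$ or $(r+1,r+2)$. If $g\in J^{d-1}$ is weakly increasing with content $\beta$, then \eqref{eq:chiJ} gives
\begin{equation}\label{eq:ratio}
\chi(-r,g)=u_0\,t^{d-1-\beta_r-\beta_{r+1}}\chi(g,r+1).
\end{equation}

\emph{Step 3: $i=r+1$.} Suppose that $a=\alpha_{-r}>0$. Write $f=(-r,g)$, and let $M=M_{1,a-1}$ act on the first $a$ letters. We have
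\[
\varrho\,\omega_{(g,r+1)}=v^{\alpha_{r+1}}\omega_{(-r-1,g)},\qquad
\tau_0\cdots\tau_d\,m_{(g,r+1)}=u_1t^{\alpha_{r+1}}m_{(-r-1,g)}.
\]
The first equality gives $E_{r+1}\omega_f=v^{1-a}M\varrho\,\omega_{(g,r+1)}$. Since $Mm_{(-r-1,g)}=\Lo_{-r}$, the second equality and \eqref{eq:ratio} give
\[
\Lo_{-r}\approx u_1^{-1/2}v^{\alpha_r+\alpha_{-r}-\alpha_{r+1}-1}E_{r+1}.
\]
This holds trivially for $a=0$. Adding $\Ra_r\approx v^{\alpha_r-1}F_r$ proves the case $i=r+1$.

\emph{Step 4: $i=r$.} Both sides vanish unless $a=\alpha_{r+1}>0$. Write $f=(g,r+1)$, and let $M=M_{a-1,1}$ act on the last $a$ letters. Let $Y_p$ be the term of $\Lo_{r+1}$ in which the $p$-th of these letters is lowered.

We apply $\tau_0^{-1},\dots,\tau_d^{-1}$ in turn to $m_{(-r,g)}$. The first letter becomes $r$ and passes the letters $\leqslant r$, which gives $t^{-\alpha_r}Y_1$. By the mirror image of \eqref{eq:inverse}, the next $a-1$ operators $\tau'_j$ send $Y_1$ to $Y_a-(t-1)\sum_{p<a}Y_p$. Applying $\tau_d'$ we get
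\[
u_1t^{\alpha_r+a-1}(\tau_0\cdots\tau_d)^{-1}m_{(-r,g)}=m_{(g,r+2)}-(u_1-1)Y_a-(t-1)\sum_{p<a}Y_p .
\]
By \eqref{eq:merge}, $M$ sends $m_{(g,r+2)}$, $Y_a$ and $\sum_{p<a}Y_p$ to $\Ra_{r+1}$, $t^{a-1}\Lo_{r+1}$ and $[a-1]\Lo_{r+1}$. Hence
\[
\mathsf b_rm_f=u_1t^{a-1}\big(\Lo_{r+1}+t^{\alpha_r}M(\tau_0\cdots\tau_d)^{-1}m_{(-r,g)}\big).
\]
On the other side, $\varrho^{-1}\omega_{(-r,g)}=v^{\alpha_{-r}}\omega_{(g,r+2)}$, so $F_{r+1}\omega_f=v^{1-a}M\varrho^{-1}\omega_{(-r,g)}$. By \eqref{eq:inside} and \eqref{eq:ratio},
\[
\mathsf b_rm_f\approx u_1t^{a-1}\big(v^{a-1}E_r+u_1^{-1/2}v^{\alpha_r}F_{r+1}\big).
\]
The right side acts on $\omega_f$ as $B_r\kappa_r$ does.
\end{proof}

\subsection{Isomorphism \texorpdfstring{$\Uc\simeq\Kc$}{Uc=Kc}}
Put $H=H_0\cdots H_{r+1}$. It acts on $\Omega^{\otimes d}$ by $v^d$.

\begin{thm}\label{thm:iso}
There is an isomorphism of $\F$-algebras $\Psi:\Uc\to\Kc$ with
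\[
\Psi(H_k)=h_k,\qquad\Psi(B_i\kappa_i)=\mathsf b_i,\qquad\Psi(Z_sH^{2s})=\mathsf z_s .
\]
Consequently $\dK$ is isomorphic over $\F$ to the modified form of the right coideal subalgebra $\Uc=\Uc_\circ\otimes\F[Z_1,Z_2,\dots]$ of $\U$.
\end{thm}
\begin{proof}
We have $h_k\Phi=\Phi H_k$. Since $Z_s$ acts on $\Omega^{\otimes d}$ as $\zeta_s\in\HH^{\mathfrak a}$, we also have $\mathsf z_s\Phi=\Phi Z_sH^{2s}$. Each $\kappa_i$ is a nonzero multiple of a Laurent monomial in the $H_k$. By Proposition~\ref{prop:chev}, for every $U\in\Uc$ there is therefore an element $\Psi(U)\in\Kc$ with $\Psi(U)\Phi=\Phi U$ for all $d\geqslant2$. It is unique, because the image of $\Phi$ contains all $x_\lambda$. So $\Psi$ is an algebra homomorphism.

Suppose that $\Psi(U)=0$. As $\Phi$ is injective, $U$ kills $\Omega^{\otimes d}$ for all $d\geqslant2$. By (A2), $U(H-1)(H-v)=0$. Since $\U$ is a free right $\U^0$-module, $U=0$. Thus $\Psi$ is injective.

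For surjectivity, choose monomials $E_{\mathbf i}=E_{i_1}\cdots E_{i_l}$, $\mathbf i\in\mathcal I$, that form a basis of the subalgebra generated by the $E_i$. Define $B_{\mathbf i}$ and $\mathsf b_{\mathbf i}$ in the same way. For a finitely supported $\mathbf c=(c_1,c_2,\dots)$ over $\N$, put $Z^{\mathbf c}=\prod_sZ_s^{c_s}$ and $\deg(\mathbf i,\mathbf c)=l+n\sum_ssc_s$.

The subalgebra generated by the $E_i$ has the same graded dimension as its classical counterpart \cite[\S33.1]{Lu93}. Counted with multiplicity, $\widehat{\mathfrak{sl}}_n$ has $n$ positive roots of height $k$ if $n\nmid k$, and $n-1$ if $n\mid k$. Hence
\begin{equation}\label{eq:hilb2}
\sum_{\mathbf i,\mathbf c}z^{\deg(\mathbf i,\mathbf c)}=\prod_{k\geqslant1}(1-z^k)^{-n}.
\end{equation}

Grade $\U$ by giving $E_i,F_i,D_i,z_s^\pm$ the degrees $1,-1,0,\pm sn$. The top component of $B_{\mathbf i}Z^{\mathbf c}$ is $E_{\mathbf i}(z^+)^{\mathbf c}$. By the triangular decomposition, the $B_{\mathbf i}Z^{\mathbf c}$ are linearly independent over $\U^0$ on the right. Since $\Psi$ is injective, the elements
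\begin{equation}\label{eq:basis}
\mathsf b_{\mathbf i}\,\mathsf z^{\mathbf c}\,y^{\mathbf j},\qquad\mathbf j\in\N^{r+2},\quad\deg(\mathbf i,\mathbf c)+\deg y^{\mathbf j}\leqslant e,
\end{equation}
are linearly independent over $\F$. They lie in $\mathbb K_{\leqslant e}$, by Corollary~\ref{cor:K} and Proposition~\ref{prop:z}. By \eqref{eq:hilb} and \eqref{eq:hilb2}, their number is $\dim\mathbb K_{\leqslant e}$. So they form a basis of $\mathbb K_{\leqslant e}$.

In particular every $\langle A\rangle$ lies in the image of $\Psi$, and $\Psi$ is surjective. The last assertion follows from Corollary~\ref{cor:K}.
\end{proof}

\subsection{Schur duality}
Let $\Psi_d:\Uc\to\Sc$ be the component of $\Psi$ in degree $d$.

\begin{thm}\label{thm:duality}
Let $d\geqslant2$ and $l=\lfloor d/n\rfloor$. The $\F$-algebra $\Sc$ is generated by $\Psi_d(\Uc_\circ)$ and the central elements $\Psi_d(Z_1),\dots,\Psi_d(Z_l)$. None of these $l$ elements can be omitted. In particular, $\Psi_d(\Uc_\circ)=\Sc$ if and only if $d<n$.
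\end{thm}
\begin{proof}
By \cite[Proposition 4.7]{LY}, $\Sc$ is generated by the $e_{A_\nu}$ with $A_\nu\in\Xi_{n,d}$ tridiagonal. Such a matrix has $\deg A\leqslant d$. By the basis \eqref{eq:basis} with $e=d$, the element $\langle A\rangle$ is a polynomial in the $\mathsf b_i$, the $y_k$ and the $\mathsf z_s$ with $sn\leqslant d$. In $\Sc$ the idempotent $1_\nu$ is a polynomial in the $h_k$, and $e_{A_\nu}=\langle A\rangle1_\nu$. This proves the first assertion.

For the second, extend scalars to an algebraic closure $\overline\F$. For $a\in\overline\F^\times$, the assignment $\tau_i\mapsto-1$, $X_p\mapsto av^{n+1-2p}$ is a character of the affine Hecke algebra of type A on $n$ letters. Let $L_a$ be the corresponding space of coinvariants of $\Omega^{\otimes n}$. By (A1) it is a $\U$-module. As a vector space it is the top quantum exterior power of the span of the $\omega_k$, $k\in J$, so it has dimension one. Each $D_i$ acts on it by $v$, and hence the $E_i$ and $F_i$ act by zero. The element $Z_s$ acts by $(a^s+a^{-s})\sum_{p=1}^nv^{s(n+1-2p)}$.

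Put $\overline\Omega=\Omega/(z_1^+-1)\Omega$. The module
\[
L_{a_1}\otimes\dots\otimes L_{a_l}\otimes\overline\Omega^{\otimes(d-ln)}
\]
is a nonzero quotient of $\Omega^{\otimes d}$. It is killed by $\ker\Psi_d$, because $\Phi$ is injective. The action of $\U_\circ$ on it does not depend on the $a_i$, and $Z_1,\dots,Z_l$ act by scalars. These scalars are related to the first $l$ power sums of the $a_i+a_i^{-1}$ by an invertible triangular affine transformation. So they take every value in $\overline\F^{\,l}$.

We can therefore change the action of one $Z_s$ while fixing the actions of $\Uc_\circ$ and of the other $Z_{s'}$ with $s'\leqslant l$. Hence $\Psi_d(Z_s)$ does not lie in the subalgebra generated by their images.
\end{proof}

\end{document}
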